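\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\clip}{clip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Low-Rank Matrix Recovery with Arbitrary Outliers:\\
Global Convergence and Computational Thresholds up to One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Median-truncated gradient descent is known to converge locally to an $n_1\times n_2$ matrix of rank $r$ from $O(nr\log n)$ Gaussian measurements, $n=\max\{n_1,n_2\}$, when a small fraction $s$ of them is corrupted. Convex programming tolerates adversarial outliers up to $s=0.239\ldots$, whereas the matrix is identifiable for all $s<1/2$. In this paper we treat the whole range $s<1/2$. We introduce thresholds $s_1<s_2\le s_3\le\cdots$, defined by a scalar moment problem, with $s_1=0.239\ldots$, $0.26<s_2<0.32$ and $s_{10}>1/2$. For $s<s_1$, a median-truncated gradient method converges linearly from the zero matrix with $O(nr/(s_1-s)^2)$ measurements, regardless of the condition number. For $k\ge2$ and $s<\min\{s_k,1/2\}$, a polynomial-time algorithm succeeds with $(n_1n_2)^{k/2}$ measurements up to logarithmic factors, and with $O(n_1n_2)$ measurements if $k=2$. We then show that these exponents cannot be improved by low-degree polynomial estimators, even for rank one. In particular, $0.239\ldots$ is exactly the fraction at which low rank ceases to help such estimators.
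\end{abstract}

\section{Introduction}

A matrix $M\in\R^{n_1\times n_2}$ of rank $r$ has on the order of $nr$ degrees of freedom, where $n=\max\{n_1,n_2\}$, and it can be recovered efficiently from that many Gaussian linear measurements \cite{CP}. Gradient methods now attain the same order \cite{SZ,LH}. They rely on the squared loss, however, and one grossly wrong measurement can defeat them.

Li, Chi, Zhang and Liang \cite{LCZL} made gradient descent robust by comparing each residual with the median residual. Their main theorem gives linear convergence from $m\gtrsim nr\log n$ measurements, provided that the fraction $s$ of outliers is below a small constant and the iteration starts near $M$. The rate depends on the condition number. Their initialization needs $m\gtrsim\bar\kappa^2nr^2$ up to logarithms and $s\lesssim1/(\bar\kappa\sqrt r)$, where $\bar\kappa$ is an average condition number, and they leave open whether an iterative scheme can do better.

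The ideal statement would be that $O(nr)$ measurements allow efficient recovery for every $s<1/2$, with no further hypothesis. We show that this is true when the positions of the outliers are independent of the sensing matrices. When an adversary chooses the positions, it is false for low-degree polynomial estimators, and we determine what takes its place.

\subsection{Our Approach and Results}

Consider one clean measurement $Z\sim\mathcal N(0,1)$ and its reported value $Y$. Let $s_k$ be the least probability with which an adversary must alter $Z$ so that, given $Y$, the first $k$ moments of $Z$ are still Gaussian. With $d=n_1n_2$ and constants depending on $s$, our results for adversarial outliers are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Outlier fraction $s<1/2$ & Sufficient in polynomial time & Necessary\\
\hline
$s<s_1=0.239\ldots$ & $nr$ & $nr$ (dimension count)\\
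$s_1\le s<s_2$ & $d$ & $d/D^2$ (degree $D$)\\
$s_{k-1}\le s<s_k$, \ $3\le k\le10$ & $d^{k/2}\,\mathrm{polylog}(d)$ & $d^{k/2}/D^k$ (degree $D$)\\
\hline
\end{tabular}
\end{center}

The rows cover every $s<1/2$. Here ``degree $D$'' refers to estimators that are polynomials of degree $D$ in the sensing matrices and arbitrary functions of the measurements. The lower bounds are unconditional for this class and hold already at rank one. They are evidence of hardness for all polynomial-time algorithms, in the usual sense \cite{SW}, and not a proof of it.

For the first row we clip the residuals at a multiple of their median and shrink the singular values after each step. The method needs no initialization and no knowledge of the rank or the norm of $M$. Its sample complexity is $O(nr/(s_1-s)^2)$, and we prove a corresponding low-degree bound for the factor $(s_1-s)^{-2}$. If the positions of the outliers are fixed in advance, the same method works for all $s<1/2$.

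For the other rows we replace the gradient by Hermite moments of order at most $k$, weighted according to the ratio of each residual to the median. The adversary influences these weights after seeing the data, so the moments do not concentrate. We show that their projections onto a suitable convex set nevertheless yield a bounded list of directions, one of which is a descent direction. The median then selects among the resulting candidates.

\subsection{Related Works}

After \cite{LCZL}, subgradient methods for the $\ell_1$ loss were shown to converge locally with $m\gtrsim nr$ for any $s<1/2$, when the outlier positions are independent of the sensing matrices \cite{LZSV,CCDDDD,TMC}. Overspecified ranks and small initializations are treated in \cite{DJCQZ,MF}, with sample sizes that are superlinear in the rank.

For adversarial positions, Dwork, McSherry and Talwar \cite{DMT} found that $\ell_1$ decoding breaks down at $0.239\ldots$. Karmalkar and Price \cite{KP} extended this to sparse vectors and asked whether a polynomial-time algorithm can tolerate every fraction below $1/2$. The closest work on matrices is by Xu, Li and Lin \cite{XLL}. They prove recovery for $s<0.239$ from a nearly optimal number of measurements by nuclear-norm-constrained $\ell_1$ regression, and they also analyze iterative hard thresholding with geometrically decaying steps; see further \cite{XLL2,YHL}. Thus efficient recovery in the first row of the table is known. Our contribution there is an iteration that sets its own scale and has quadratic dependence on the gap $s_1-s$. The other rows are, to our knowledge, new even for ordinary linear regression ($n_2=1$), where they give a quantitative answer to the question of \cite{KP} for unstructured signals. List-decodable regression \cite{KKK,RY} handles large outlier fractions with $d^{O(1)}$ samples, without sharp exponents. The computational barriers in \cite{DGKPX} concern the error rate under dense noise.

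Several of our tools are borrowed. Step sizes based on residual quantiles appear in \cite{DJCQZ,LLS}, and the benefit of shrinking while thresholding is studied in \cite{LB}. Hardness through moment matching follows \cite{DKS}. For independent samples from a fixed single-index model, Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB} showed that the first unmatched conditional moment, the \emph{generative exponent} $k$, leads to the sample complexity $d^{k/2}$. Our thresholds describe the largest generative exponent an adversary can afford. Moments conditioned on ranges of the label are used for robust learning in \cite{DIKZ,DIKR}. Our relaxation for odd tensors adapts the Cauchy--Schwarz argument of \cite{BM,HSS}, and the projection step is related to the norm minimization in \cite{KKK,RY}. Low-degree estimation was formulated in \cite{SW}, and our comparison of norms under the planted and null laws is in the spirit of \cite{CGGV}.

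\subsection{Paper Organization and Notations}

Section~\ref{sec:problem} gives the model and the thresholds, and Section~\ref{sec:main} the algorithms and theorems. Sections~\ref{sec:conv}--\ref{sec:lower} contain the proofs, with supporting propositions proved in the appendices. Section~\ref{sec:concl} concludes.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. For a random matrix, $\|B\|_{L^p}=(\E\|B\|^p)^{1/p}$. The median of $m$ numbers is the $\lceil m/2\rceil$th smallest. Throughout, $\xi\sim\mathcal N(0,1)$ has density $\phi$, the orthonormal Hermite polynomials are $h_0,h_1,\ldots$, and $\cW_k$ is the $k$-Wasserstein distance between the laws of two real random variables.

\section{Problem Formulation}\label{sec:problem}

Let $M\in\R^{n_1\times n_2}$ have rank at most $r$, where $r\ge1$. Let $A_1,\ldots,A_m$ have i.i.d.\ standard Gaussian entries. We observe
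\begin{equation}\label{model}
y_i=\ip{A_i}{M}\quad(i\notin\cS),\qquad y_i\ \text{arbitrary}\quad(i\in\cS),\qquad|\cS|\le sm.
\end{equation}
Unless stated otherwise the outliers are \emph{adversarial}: our guarantees hold on one event for the $A_i$, simultaneously for all $M$, $\cS$ and $y$. We say that the outliers have \emph{fixed support} if $\cS$ is independent of the $A_i$; their values may still depend on everything.

If half of the measurements may be corrupted, two different matrices can explain the same data. We therefore assume that a bound $s<1/2$ is given, and put
\[
\beta=\tfrac12-s,\qquad \rho_i(X)=y_i-\ip{A_i}{X},\qquad \omega(X)=\mathrm{med}\big(|\rho_1(X)|,\ldots,|\rho_m(X)|\big).
\]

\begin{definition}[Thresholds]
A \emph{channel} is a pair $(Z,Y)$ of real random variables with $Z\sim\mathcal N(0,1)$. Its \emph{rate} is $\Prob(Y\ne Z)$. It \emph{hides $k$ moments} if $\E[h_j(Z)\mid Y]=0$ for $1\le j\le k$. The threshold $s_k$ is the infimum of the rates of channels that hide $k$ moments.
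\end{definition}

The sequence $s_k$ is nondecreasing. The next proposition is proved in Appendix~\ref{app:thresholds}.

\begin{proposition}\label{prop:thresholds}
Each infimum $s_k$ is attained, and
\[
s_1=\Prob\big(|\xi|>\sqrt{2\log2}\big)=0.239\ldots,\qquad 0.26<s_2<0.32,\qquad s_{10}>1/2.
\]
Moreover, for $0\le\delta\le0.1$ some channel of rate $s_1-\delta$ satisfies $\E\big[\E[Z\mid Y]^2\big]\le64\delta^2$.
\end{proposition}

\section{Proposed Algorithms and Theoretical Guarantees}\label{sec:main}

\subsection{Median-Truncated Gradient Descent with Shrinkage}

Let $\clip_\theta(x)=\max\{-\theta,\min\{x,\theta\}\}$. For a matrix with singular value decomposition (SVD) $B=\sum_j\sigma_ju_jv_j^T$, define
\[
\cT_q(B)=\sum_{j\le q}(\sigma_j-\sigma_{q+1})u_jv_j^T,
\]
with $\cT_q(B)=B$ if $B$ has rank at most $q$. Algorithm~\ref{alg:one} differs from that of \cite{LCZL} in two ways. It clips large residuals instead of discarding them, and it maintains low rank through $\cT_q$ instead of a factorization. For $m\ge n$ an iteration costs $O(mn_1n_2)$ operations, as in \cite{LCZL}.

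\begin{algorithm}[ht]
\caption{Median-truncated gradient descent with shrinkage}\label{alg:one}
\textbf{Parameters:} truncation level $\alpha$, rank cap $q$, and $\lambda=18\sqrt{n/m}$.

\textbf{Initialization:} any $X_0$ of rank at most $q$, for example $X_0=0$.

\textbf{Gradient loop:} with the compact SVD $X_t=U_t\Sigma_tV_t^T$ and $\theta_t=\alpha\,\omega(X_t)$, set
\[
X_{t+1}=\cT_q\Big(X_t+\frac1m\sum_{i=1}^m\clip_{\theta_t}\big(\rho_i(X_t)\big)A_i-\lambda\theta_tU_tV_t^T\Big).
\]
\end{algorithm}

\subsection{Median-Guided Moment Descent}

The second algorithm ignores the rank. We identify matrices with vectors in $\R^d$ and write $a_i$ for $A_i$. The Hermite tensor $\cH_j(a)$ is the symmetric tensor of order $j$ with $\ip{\cH_j(a)}{u^{\otimes j}}=h_j(\ip{a}{u})$ for all unit vectors $u$.

We define sets $\cK_j$ of tensors of order $j$. Put $N=d^{\lfloor j/2\rfloor}$. For even $j$, view a tensor as an $N\times N$ matrix and let $\cK_j$ be the unit ball of the nuclear norm. For odd $j$, view it as a $d\times N^2$ matrix $P$, and let $P\in\cK_j$ if there are $\Sigma$ and $W$ with
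\begin{equation}\label{Kodd}
\begin{bmatrix}\Sigma&P\\P^T&W\end{bmatrix}\succeq0,\qquad\Tr\Sigma\le1,\qquad\Tr W\le1,\qquad\|W^\sharp\|_*\le1,
\end{equation}
where $W^\sharp_{(a,a'),(b,b')}=W_{(a,b),(a',b')}$. Each $\cK_j$ is convex, compact and symmetric, and lies in the unit ball of $\|\cdot\|_F$. It contains $u^{\otimes j}$ for every unit vector $u$: in \eqref{Kodd} take $\Sigma=uu^T$ and $W=W^\sharp=ww^T$ with $w=u^{\otimes(j-1)}$.

\begin{algorithm}[ht]
\caption{Median-guided moment descent}\label{alg:two}
\textbf{Parameters:} integers $k$ and $L$. Set $\epsilon=L^{-3}$, $\mu=\beta\epsilon^2/3$ and $f_l(y)=(1-|Ly-l|)_+$. Let $R$ be the least integer with $(1-\mu^2/2)^{R/2}\le\beta^2/4$.

\textbf{Children of a point $X$:} if $\omega(X)=0$, the only child is $X$. Otherwise, for all integers $1\le j\le k$ and $|l|\le L^2$:

1) Form $T=\frac1m\sum_if_l\big(\rho_i(X)/\omega(X)\big)\cH_j(a_i)$.

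2) Compute $\tilde P$ with $\|\tilde P\|_F\le1$ within distance $\epsilon^2/100$ of the Euclidean projection of $\epsilon T$ onto $\cK_j$.

3) View $\tilde P$ as a $d\times d^{j-1}$ matrix. For each of its $\lceil8\epsilon^{-4}\rceil$ leading left singular vectors $v$ (all of them, if there are fewer), declare $X\pm\mu\,\omega(X)v$ to be children.

\textbf{Loop:} start at $X_0=0$. Let $X_{t+1}$ minimize $\omega$ over the $R$th-generation descendants of $X_t$.
\end{algorithm}

For fixed $s$, $k$ and $L$, an iteration of Algorithm~\ref{alg:two} solves a bounded number of semidefinite programs of size $\mathrm{poly}(d)$ to constant accuracy. It therefore takes $\mathrm{poly}(m,d)$ operations. The constants are large, and we make no claim of practicality.

\subsection{Theoretical Guarantees}

\begin{theorem}[Global linear convergence]\label{thm:one}
Assume \eqref{model} and one of the following:
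\begin{enumerate}
\item[(a)] the outliers are adversarial, $s<s_1$, and $\delta=s_1-s$;
\item[(b)] the outliers have fixed support, $s<1/2$, and $\delta=1/2-s$.
\end{enumerate}
Let $\alpha=\beta\delta/2$, and let the integer $q$ satisfy
\begin{equation}\label{qrange}
\frac{8r}{\beta^2\delta^2}\le q\le\frac{\beta^4m}{4\cdot10^5\,n}.
\end{equation}
With probability at least $1-3\exp(-\beta^2\delta^2m/800)$, the iterates of Algorithm~\ref{alg:one} obey
\[
\|X_t-M\|_F\le\big(1-\beta^2\delta^2/8\big)^{t/2}\|X_0-M\|_F\qquad\text{for all }t\ge0.
\]
\end{theorem}

The largest admissible $q$ does not depend on $r$. In case (a) we have $\beta>1/4$, so \eqref{qrange} can be met once $m\ge Cnr/\delta^2$ for a universal constant $C$. In case (b) it can be met once $m\ge C(s)nr$. Compared with \cite{LCZL}, the logarithm, the basin of attraction and the condition number are all gone. The next theorem goes past $s_1$.

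\begin{theorem}[Recovery up to one half]\label{thm:two}
Let $k\ge2$ and $s<\min\{s_k,1/2\}$, and assume \eqref{model} with adversarial outliers and $M$ of any rank. There are $L$ and $C$, depending only on $s$ and $k$, with the following property. If
\begin{equation}\label{mtwo}
m\ge Cd\quad(k=2),\qquad m\ge Cd^{k/2}\log^C(3d)\quad(k\ge3),
\end{equation}
then with probability at least $1-(k+1)/m$ the iterates of Algorithm~\ref{alg:two} obey $\|X_t-M\|_F\le2^{-t}\|M\|_F$ for all $t\ge0$.
\end{theorem}

By Proposition~\ref{prop:thresholds}, every $s<1/2$ is covered by some $k\le10$.

For the lower bound we use the \emph{planted model} of a channel $(Z,Y)$. Draw $M=uv^T$ with $u$ and $v$ independent and uniform on $\{\pm n_1^{-1/2}\}^{n_1}$ and $\{\pm n_2^{-1/2}\}^{n_2}$. Then draw each $y_i$ independently from the law of $Y$ given $Z=\ip{A_i}{M}$. An \emph{estimator of degree $D$} is a matrix $\hat M$ whose entries are polynomials of degree at most $D$ in the entries of $A_1,\ldots,A_m$, with coefficients that are arbitrary measurable functions of $y$. The estimator $\hat M=0$ has squared error $1$.

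\begin{theorem}[Low-degree lower bound]\label{thm:three}
Let $D\ge1$.
\begin{enumerate}
\item[(a)] For every $k\ge2$ there is a channel of rate $s_{k-1}$ in whose planted model every estimator of degree $D$ satisfies
\[
\E\|\hat M-M\|_F^2\ge1-\frac{240\,D\,m^{1/k}}{\sqrt{n_1n_2}}.
\]
\item[(b)] For every $0<\delta\le0.1$ there is a channel of rate $s_1-\delta$ for which the same bound holds with $\max\{64\delta^2m,\sqrt m\}$ in place of $m^{1/k}$.
\end{enumerate}
\end{theorem}

In part (a) the expected fraction of outliers is $s_{k-1}$, and the actual fraction exceeds a given $s>s_{k-1}$ with probability at most $\exp(-2(s-s_{k-1})^2m)$. Mean squared error $1/2$ requires $m\ge d^{k/2}/(480D)^k$, which matches Theorem~\ref{thm:two} up to logarithms when $D$ is polylogarithmic. Saving a power of $d$ in $m$ forces $D$ to be a power of $d$. For $n_1=n_2=n$, part (b) requires $m\gtrsim\min\{n/(D\delta^2),n^2/D^2\}$. So for square matrices of bounded rank and $\delta\ge n^{-1/2}$, the factor $\delta^{-2}$ in Theorem~\ref{thm:one}(a) is optimal in the same sense.

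The obstruction is purely computational. Proposition~\ref{prop:conc} and Lemma~\ref{lem:median} below show that, for any $s<1/2$ and $m\ge C(s)nr$, with high probability $M$ is the only matrix of rank at most $r$ at which $\omega$ vanishes.

\section{Proof of Linear Convergence}\label{sec:conv}

This section proves Theorem~\ref{thm:one}. We first relate the median to the error, then bound the truncated gradient, and finally account for the shrinkage.

\subsection{Concentration Property of Sample Median}

One uniform bound, proved in Appendix~\ref{app:conc}, supplies all the probabilistic input.

\begin{proposition}\label{prop:conc}
Let $\psi_1,\ldots,\psi_m$ be fixed $1$-Lipschitz functions and let $\tau>0$. With probability at least $1-e^{-m\tau^2/2}$, every $H$ with $\|H\|_F=1$ satisfies
\[
\Big|\frac1m\sum_{i=1}^m\big(\psi_i(\ip{A_i}{H})-\E\psi_i(\xi)\big)\Big|\le\tau+\lambda\|H\|_*.
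\]
\end{proposition}

\begin{lemma}\label{lem:median}
Let $\Delta=\|X-M\|_F>0$ and $z_i=\ip{A_i}{X-M}/\Delta$. Suppose that $\frac1m\sum_i\psi(z_i)\le\E\psi(\xi)+\beta^2/10$ for $\psi(z)=|z|$ and for $\psi(z)=(\beta-|z|)_+$. Then
\begin{equation}\label{median}
\beta\Delta/2\le\omega(X)\le\Delta/\beta.
\end{equation}
\end{lemma}

\begin{proof}
At least $\beta m$ clean indices have $\Delta|z_i|\ge\omega(X)$. Hence $\beta\omega(X)\le\frac{\Delta}{m}\sum_i|z_i|\le\Delta$. Likewise, at least $\beta m$ clean indices have $\Delta|z_i|\le\omega(X)$. If $\omega(X)<\beta\Delta/2$, the average of $(\beta-|z_i|)_+$ therefore exceeds $\beta^2/2$. This is impossible because $\E(\beta-|\xi|)_+\le\phi(0)\beta^2\le0.4\beta^2$.
\end{proof}

Since $\omega(M)=0$, \eqref{median} also holds when $\Delta=0$.

\subsection{Properties of Truncated Gradient}

Let $b=\sqrt{2\log2}$, so that $\phi(b)=\phi(0)/2$, and let $\psi_*(z)=\min\{|z|,2b-|z|\}$. This function is $1$-Lipschitz, and
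\begin{equation}\label{psistar}
|z|\ge\psi_*(z),\qquad-|z|\ge\psi_*(z)-2b,\qquad\E\psi_*(\xi)=2b\,\Prob(|\xi|>b).
\end{equation}
Apply Proposition~\ref{prop:conc} three times with $\tau=\beta\delta/20$. The first two applications use the two functions of Lemma~\ref{lem:median}. The third uses $\psi_*$ in case (a). In case (b) it uses $\psi_i(z)=|z|$ for $i\notin\cS$ and $\psi_i(z)=-|z|$ for $i\in\cS$. We work on the intersection of the three events, which has the probability stated in the theorem. From $\delta\le\beta\le1/2$ and \eqref{qrange},
\begin{equation}\label{small}
\tau\le\beta^2/20,\qquad\lambda\sqrt{3q}\le\beta^2/20,\qquad3\lambda\sqrt r\le\delta/8,\qquad r\le q.
\end{equation}

Let $X=U\Sigma V^T\ne M$ have rank at most $q$. Put $H=X-M$, $\Delta=\|H\|_F$ and $\theta=\alpha\omega(X)$. Since $\|H\|_*\le\sqrt{2q}\,\Delta$, Lemma~\ref{lem:median} applies and gives
\begin{equation}\label{theta}
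\beta^2\delta\Delta/4\le\theta\le\delta\Delta/2.
\end{equation}
The next iterate is $X^+=\cT_q(X-\theta G)$, where
\[
G=\frac1m\sum_{i=1}^mw_iA_i+\lambda UV^T,\qquad w_i=-\clip_\theta(\rho_i(X))/\theta\in[-1,1].
\]

\begin{lemma}[Regularity condition]\label{lem:rc}
We have $\ip{G}{H}\ge\frac78\delta\Delta-\frac14\theta$. Moreover, $|\ip{G}{B}|\le\|B\|_F$ for every $B$ of rank at most $3q$.
\end{lemma}

\begin{proof}
Let $x_i=\ip{A_i}{H}$. For $i\notin\cS$ we have $w_ix_i=x_i\clip_\theta(x_i)/\theta\ge|x_i|-\theta/4$. For $i\in\cS$ we have $w_ix_i\ge-|x_i|$. In case (a), \eqref{psistar} and the value of $s_1$ give
\[
\frac1m\Big(\sum_{i\notin\cS}|x_i|-\sum_{i\in\cS}|x_i|\Big)\ge\Delta\Big(\frac1m\sum_i\psi_*(x_i/\Delta)-2bs\Big)\ge(2b\delta-\tau)\Delta-\lambda\|H\|_*.
\]
In case (b), the third event gives the same lower bound with $2\delta\,\E|\xi|$ in place of $2b\delta$. In both cases,
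\begin{equation}\label{data}
\frac1m\sum_iw_ix_i\ge\delta\Delta-\lambda\|H\|_*-\theta/4.
\end{equation}

Write $H=H_1+H_2$, where $H_2$ is obtained by projecting $H$ on the left and right onto the orthogonal complements of the column and row spaces of $M$. Then $\|H_1\|_*\le\sqrt{2r}\,\Delta$ and $\|M+H_2\|_*=\|M\|_*+\|H_2\|_*$. Hence
\[
\ip{UV^T}{H}\ge\|X\|_*-\|M\|_*\ge\|H\|_*-2\|H_1\|_*\ge\|H\|_*-3\sqrt r\,\Delta.
\]
Multiply by $\lambda$ and add to \eqref{data}. The nuclear norms cancel, and \eqref{small} gives the first claim.

If $B$ has rank at most $3q$ and $\|B\|_F=1$, then
\[
|\ip{G}{B}|\le\frac1m\sum_i|\ip{A_i}{B}|+\lambda\|B\|_*\le\sqrt{2/\pi}+\tau+2\lambda\sqrt{3q}\le1.\qedhere
\]
\end{proof}

\subsection{Certifying the Contraction}

Let $u_j,v_j$ be the singular vectors of $X-\theta G$, and let $\sigma$ be its $(q+1)$th singular value, or zero if there is none. Let $\Pi$ be the orthogonal projection onto the linear span of the matrices $X$, $M$ and $u_jv_j^T$ for $j\le q$. Every matrix in this span has rank at most $3q$, so $\|\Pi G\|_F\le1$. By Lemma~\ref{lem:rc} and \eqref{theta},
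\begin{equation}\label{descent}
\|H-\theta\Pi G\|_F^2\le\Delta^2-\tfrac74\theta\delta\Delta+\tfrac32\theta^2\le\Delta^2-\theta\delta\Delta\le\big(1-\beta^2\delta^2/4\big)\Delta^2.
\end{equation}

Put $H^+=X^+-M$ and $\Delta_+=\|H^+\|_F$. We claim that
\begin{equation}\label{shrink}
\|H-\theta\Pi G\|_F^2\ge(1-r/q)\Delta_+^2.
\end{equation}
If $\sigma=0$, then $H-\theta\Pi G=H^+$ and the claim is clear. Otherwise $X-\theta G=X^++\sigma W$, where $\|W\|\le1$ and $\ip{W}{u_jv_j^T}=1$ for $j\le q$. Thus $\|\Pi W\|_F^2\ge q$, and
\[
\ip{W}{H^+}\ge\|X^+\|_*-\|M\|_*\ge-\sqrt r\,\Delta_+.
\]
The last step uses that the nuclear norm has a subgradient at $M$ of Frobenius norm at most $\sqrt r$. Therefore
\[
\|H-\theta\Pi G\|_F^2=\|H^++\sigma\Pi W\|_F^2\ge\Delta_+^2-2\sigma\sqrt r\,\Delta_++q\sigma^2\ge(1-r/q)\Delta_+^2,
\]
which is \eqref{shrink}.

With $x=\beta^2\delta^2/8\ge r/q$, inequalities \eqref{descent} and \eqref{shrink} give $\Delta_+^2\le\frac{1-2x}{1-x}\Delta^2\le(1-x)\Delta^2$. The matrix $X^+$ again has rank at most $q$, and $M$ is a fixed point of the iteration. Theorem~\ref{thm:one} follows by induction.\qed

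\section{Proof of Recovery up to One Half}\label{sec:half}

This section proves Theorem~\ref{thm:two}. The first ingredient says that below $s_k$ one of finitely many moments is always visible. Its proof is in Appendix~\ref{app:visible}.

\begin{proposition}\label{prop:visible}
Let $s<\min\{s_k,1/2\}$. The following holds for all $L$ that are large enough in terms of $s$ and $k$. If $\cW_k(Z,\xi)\le1/L$ and $\Prob(Y\ne cZ)\le s$ for some $c\in[\beta,2/\beta]$, then $|\E[f_l(Y)h_j(Z)]|\ge L^{-3}$ for some $1\le j\le k$ and $|l|\le L^2$.
\end{proposition}

Fix such an $L\ge10/\beta^2$. The second ingredient involves only the sensing vectors, so the adversary cannot affect it. Its proof is in Appendix~\ref{app:uniform}.

\begin{proposition}\label{prop:uniform}
Assume \eqref{mtwo} with $C$ large enough in terms of $k$ and $L$. With probability at least $1-(k+1)/m$, both of the following hold.
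\begin{enumerate}
\item[(i)] For every unit vector $u$, the empirical law of $(\ip{a_i}{u})_{i\le m}$ is within $\cW_k$-distance $1/L$ of $\mathcal N(0,1)$.
\item[(ii)] For $1\le j\le k$ and every $P\in\cK_j$, \ $\frac1m\sum_i|\ip{\cH_j(a_i)}{P}|\le\|P\|_F+\epsilon/4$.
\end{enumerate}
\end{proposition}

We work on this event. Since $\cW_1\le\cW_k$, part (i) and Lemma~\ref{lem:median} show that \eqref{median} holds for every $X\in\R^d$.

Let $X\ne M$, $\Delta=\|X-M\|_F$ and $u=(M-X)/\Delta$. Apply Proposition~\ref{prop:visible} to the empirical law of the pairs $(\ip{a_i}{u},\rho_i(X)/\omega(X))$, with $c=\Delta/\omega(X)$. It shows that one of the tensors $T$ in Algorithm~\ref{alg:two} satisfies $\ip{T}{Q}\ge\epsilon$ for one of $Q=\pm u^{\otimes j}\in\cK_j$.

Let $P$ be the projection of $\epsilon T$ onto $\cK_j$, so that $\ip{\epsilon T-P}{Q-P}\le0$. Since $0\le f_l\le1$, part (ii) gives $\ip{T}{P}\le\|P\|_F+\epsilon/4$. Consequently
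\[
\ip{P}{Q}\ge\epsilon\ip{T}{Q}-\epsilon\ip{T}{P}+\|P\|_F^2\ge\tfrac34\epsilon^2-\epsilon\|P\|_F+\|P\|_F^2\ge\tfrac12\epsilon^2.
\]
Let $\sigma_t$ and $v_t$ be the singular values and left singular vectors of $\tilde P$. Then
\[
\sum_t\sigma_t^2\ip{v_t}{u}^2=\|\tilde P^Tu\|^2\ge\ip{\tilde P}{Q}^2\ge0.24\,\epsilon^4,\qquad\sum_t\sigma_t^2\le1.
\]
As $\sigma_t^2\le1/t$, the terms with $t>\lceil8\epsilon^{-4}\rceil$ contribute at most $\epsilon^4/8$ to the first sum. Since $0.24-1/8>1/9$, one of the retained vectors $v$ has $|\ip{v}{u}|\ge\epsilon^2/3$.

By \eqref{median}, the step length $\eta=\mu\,\omega(X)$ lies in $[\mu\beta\Delta/2,\epsilon^2\Delta/3]$. So one of the children $X'=X\pm\eta v$ satisfies
\[
\|X'-M\|_F^2\le\Delta^2-\tfrac23\eta\epsilon^2\Delta+\eta^2\le\Delta^2-\tfrac13\eta\epsilon^2\Delta\le(1-\mu^2/2)\Delta^2.
\]
The same conclusion is trivial for $X=M$. Hence some $R$th-generation descendant $\bar X$ of $X_t$ has $\|\bar X-M\|_F\le\frac14\beta^2\|X_t-M\|_F$. Using \eqref{median} twice,
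\[
\|X_{t+1}-M\|_F\le\frac2\beta\,\omega(X_{t+1})\le\frac2\beta\,\omega(\bar X)\le\frac{2}{\beta^2}\|\bar X-M\|_F\le\frac12\|X_t-M\|_F.
\]
This proves Theorem~\ref{thm:two}.\qed

\section{Proof of the Lower Bound}\label{sec:lower}

For a channel $(Z,Y)$, let $\zeta_j(y)=\E[h_j(Z)\mid Y=y]$ and $\chi_j=\E\zeta_j(Y)^2\le1$. We prove that, for $B>0$,
\begin{equation}\label{general}
m\chi_j\le B^j\ \text{ for all }j\ge1\qquad\Longrightarrow\qquad\E\|\hat M-M\|_F^2\ge1-240x,\quad x:=DB/\sqrt d.
\end{equation}
For Theorem~\ref{thm:three}(a), apply \eqref{general} to a channel of rate $s_{k-1}$ that hides $k-1$ moments, with $B=m^{1/k}$. For part (b), apply it to the last channel of Proposition~\ref{prop:thresholds}, with $B=\max\{64\delta^2m,\sqrt m\}$. We may assume $x\le1/(8e^2)$, since otherwise the bound is negative.

\paragraph{Hermite expansion.}
Because $\|M\|_F=1$, the vector $y$ is independent of $M$ and its entries are i.i.d.\ copies of $Y$. Fix $y$. Let $\ip{\cdot}{\cdot}_0$ and $\|\cdot\|_0$ refer to $L^2$ of the standard Gaussian law of $(A_1,\ldots,A_m)$.

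Given $M$ and $y$, the variables $\ip{A_i}{M}$ are independent, with the laws of $Z$ given $Y=y_i$. The components of the $A_i$ orthogonal to $M$ are standard Gaussian and independent of them. Expanding in a Hermite basis adapted to $M$ shows that every polynomial $f$ satisfies
\[
\E[f\mid M,y]=\sum_{t\ge0}\ip{f}{\ell_t^M}_0,\qquad\ell_t^M=\sum_{j_1+\cdots+j_m=t}\ \prod_{i=1}^m\zeta_{j_i}(y_i)\,h_{j_i}(\ip{A_i}{M}).
\]
Here $\ell_0^M=1$, and $\ell_t^M$ has degree $t$ and is orthogonal to all polynomials of lower degree. Since $\ip{h_j(\ip{A_i}{M})}{h_{j'}(\ip{A_i}{M'})}_0$ equals $\ip{M}{M'}^j$ if $j=j'$ and zero otherwise,
\[
\ip{\ell_t^M}{\ell_t^{M'}}_0=c_t(y)\ip{M}{M'}^t,\qquad c_t(y)=\sum_{j_1+\cdots+j_m=t}\ \prod_i\zeta_{j_i}(y_i)^2.
\]
The number $\E c_t$ is the coefficient of $w^t$ in $(1+\sum_{j\ge1}\chi_jw^j)^m$. At $w=1/(2B)$ this series is at most $\exp(\sum_{j\ge1}2^{-j})=e$. Hence $\E c_t\le e(2B)^t$.

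Let $\pi_t=\E\ip{M}{M'}^t=\E\ip{u}{u'}^t\,\E\ip{v}{v'}^t$, where $M'=u'v'^T$ is an independent copy of $M$. It vanishes for odd $t$. Comparison with Gaussian moments gives $0\le\pi_t\le\min\{1,(t/\sqrt d)^t\}$. The averages $\ell_t=\E_M\ell_t^M$ and $N_t=\E_M[M\ell_t^M]$ satisfy
\[
\|\ell_t\|_0^2=c_t\pi_t,\qquad\|N_t\|_0^2=c_t\pi_{t+1},
\]
where squared norms of matrix-valued functions are summed over the entries.

\paragraph{The correlation with $M$.}
Since $N_0=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{corr}
\E[\ip{\hat M}{M}\mid y]\le\sqrt\Psi\,\|\hat M\|_0,\qquad\Psi=\sum_{t=1}^Dc_t\pi_{t+1}.
\end{equation}
For $1\le t\le D$ we have $\pi_{t+1}\le\min\{1,(2D/\sqrt d)^{t+1}\}\le(2D/\sqrt d)^t$. Thus $\E\Psi\le e\sum_{t\ge1}(4x)^t\le8ex$.

\paragraph{The second moment.}
Let $f$ have degree at most $D$, and let $1\le t\le2D$. Apply H\"older's inequality with the conjugate exponents $1+t/(2D)$ and $1+2D/t$, and then Lemma~\ref{lem:hyper}:
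\[
|\ip{f^2}{\ell_t}_0|\le(1+t/D)^D(2D/t)^{t/2}\|f\|_0^2\|\ell_t\|_0\le(2e^2D/t)^{t/2}\|f\|_0^2\|\ell_t\|_0.
\]
Summing over $t$ and over the entries $f$ of $\hat M$,
\begin{equation}\label{second}
\E[\|\hat M\|_F^2\mid y]\ge(1-\Phi)\|\hat M\|_0^2,\qquad\Phi=\sum_{t=1}^{2D}(2e^2D/t)^{t/2}\sqrt{c_t\pi_t}.
\end{equation}
Only even $t$ contribute, so $\E\Phi\le\sqrt e\sum_{j\ge1}(4e^2x)^j\le8e^{5/2}x$.

On the event $\Phi\le1/2$, inequalities \eqref{corr} and \eqref{second} give
\[
\E[\|\hat M-M\|_F^2\mid y]\ge1-2\sqrt\Psi\,\|\hat M\|_0+\tfrac12\|\hat M\|_0^2\ge1-2\Psi.
\]
By Markov's inequality, $\E\|\hat M-M\|_F^2\ge1-2\E\Phi-2\E\Psi\ge1-240x$. This proves \eqref{general} and Theorem~\ref{thm:three}.\qed

\section{Conclusion}\label{sec:concl}

For every outlier fraction below one half we have given an efficient algorithm together with a lower bound of the same exponent, valid for all methods below $s_1$ and for low-degree estimators from $s_1$ on. Three questions remain. We have only bounds on $s_k$ for $k\ge2$, so the largest value of $k$ that occurs below one half is known only to lie between $3$ and $10$. The joint dependence $nr/\delta^2$ in Theorem~\ref{thm:one} is matched only for bounded rank. Finally, it would be desirable to derive the hardness from a reduction.

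\appendix
\section*{Appendices}

\section{Useful Lemmas}

The first four lemmas are standard.

\begin{lemma}[Gaussian concentration \cite{Ver}]\label{lem:gauss}
If $F$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\Prob(F>\E F+t)\le e^{-t^2/(2K^2)}$. An $n_1\times n_2$ standard Gaussian matrix has expected spectral norm at most $\sqrt{n_1}+\sqrt{n_2}$.
\end{lemma}

\begin{lemma}[Symmetrization and contraction {\cite[Lemma 6.3, Theorem 4.12]{LT}}]\label{lem:contr}
Let $B_i$ be independent random vectors with finite $p$th moments, $p\ge1$. Let $\varepsilon_i$ be independent random signs, $\psi_i$ be $1$-Lipschitz functions and $\cK$ be a bounded set. Then
\[
\Big\|\sup_{P\in\cK}\Big|\sum_i\big(\psi_i(\ip{B_i}{P})-\E\psi_i(\ip{B_i}{P})\big)\Big|\Big\|_{L^p}\le4\Big\|\sup_{P\in\cK}\Big|\sum_i\varepsilon_i\ip{B_i}{P}\Big|\Big\|_{L^p}.
\]
\end{lemma}

\begin{lemma}[Matrix Rosenthal inequality]\label{lem:ros}
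Let $B_i$ be independent centered random matrices with both dimensions at most $e^p$, where $p\ge2$. Let $\nu=\max\{\|\sum_i\E B_iB_i^T\|,\|\sum_i\E B_i^TB_i\|\}$. Then, for a universal constant $C$,
\[
\Big\|\sum_iB_i\Big\|_{L^p}\le C\Big(\sqrt{p\nu}+p\,\big\|\max_i\|B_i\|\big\|_{L^p}\Big).
\]
\end{lemma}

This is \cite[Theorem A.1]{CGT} after symmetrization and Hermitian dilation.

\begin{lemma}[Hypercontractivity {\cite[Chapter 5]{Jan}}]\label{lem:hyper}
A polynomial $f$ of degree at most $D$ in standard Gaussian variables satisfies $\|f\|_{L^p}\le(p-1)^{D/2}\|f\|_{L^2}$ for $p\ge2$.
\end{lemma}

\begin{lemma}[Limits of channels]\label{lem:limit}
Let $(Z_L,Y_L)$ be a sequence of pairs of real random variables, and let $c_L\to c>0$. Suppose that $\cW_k(Z_L,\xi)\to0$, that $\limsup\Prob(Y_L\ne c_LZ_L)\le s$, and that $\E[f(Y_L)h_j(Z_L)]\to0$ for all $1\le j\le k$ and all continuous compactly supported $f$. Then some channel of rate at most $s$ hides $k$ moments.
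\end{lemma}

\begin{proof}
Along a subsequence, $(Z_L,Y_L)$ converges in law on $\R\times[-\infty,\infty]$ to a pair $(Z,Y)$ with $Z\sim\mathcal N(0,1)$. Then $(Z_L,Y_L/c_L)$ converges in law to $(Z,Y/c)$. The diagonal is closed, so $\Prob(Y/c=Z)\ge1-s$.

Convergence in $\cW_k$ makes $|Z_L|^k$ uniformly integrable. Hence $\E[f(Y)h_j(Z)]=0$ for all $f$ and $j$ as above, where $f(\pm\infty)=0$. The finite signed measure $E\mapsto\E[h_j(Z);Y\in E]$ therefore vanishes on the Borel subsets of $\R$. Its total mass is $\E h_j(Z)=0$, so also $\E[h_j(Z);|Y|=\infty]=0$. Put $Y'=Y/c$ if $Y$ is finite and $Y'=0$ otherwise. The channel $(Z,Y')$ has the required properties.
\end{proof}

\section{Proof of Proposition~\ref{prop:thresholds}}\label{app:thresholds}

Lemma~\ref{lem:limit} with $c_L=1$, applied to a minimizing sequence, shows that $s_k$ is attained.

\paragraph{The first threshold.}
Let $b=\sqrt{2\log2}$ and $s_*=\Prob(|\xi|>b)$. If $\E[Z\mid Y]=0$, then by \eqref{psistar},
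\[
0=\E[Z\,\mathrm{sign}(Y)]\ge\E\psi_*(Z)-2b\,\Prob(Y\ne Z)=2b\big(s_*-\Prob(Y\ne Z)\big).
\]
So $s_1\ge s_*$.

For $0\le\delta\le0.1$, choose $a$ with $\Prob(|\xi|>a)=s_*-\delta$. Then $b\le a\le1.5$. Put $Y=Z$ if $|Z|\le a$. Otherwise put $Y=-\mathrm{sign}(Z)V$, where $V$ is independent of $Z$ and has density $y\phi(y)/(\phi(0)-\phi(a))$ on $[0,a]$. This channel has rate $s_*-\delta$. Since $\E[Z;Z>a]=\phi(a)$, for $|y|\le a$ we get
\[
\E[Z;Y\in dy]=\kappa\,y\phi(y)\,dy,\qquad\kappa=\frac{\phi(0)-2\phi(a)}{\phi(0)-\phi(a)}.
\]
The numerator of $\kappa$ equals $\E[|\xi|;b<|\xi|\le a]\le1.5\delta$, and the denominator is at least $\phi(0)/2$. Thus $0\le\kappa\le8\delta$. The density of $Y$ on $[-a,a]$ is at least $\phi$, so $\E[\E[Z\mid Y]^2]\le\kappa^2\int y^2\phi(y)\,dy\le64\delta^2$. The case $\delta=0$ gives $s_1\le s_*$.

\paragraph{Upper bound on $s_2$.}
For $0<|y|<1$, let $x=x(y)>1$ solve $x\phi(x)=|y|\phi(y)$. This says that the logarithmic mean of $x^2$ and $y^2$ equals $1$. The geometric mean is no larger, so $x|y|\le1$. Let $p=p(y)=(x^2-1)/(x^2-y^2)$. Let $\nu_y$ put mass $p$ at $y$ and masses $\frac12(1-p\mp py/x)$ at $\pm x$. These masses are nonnegative because
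\[
(1-y^2)x-(x^2-1)|y|=(x+|y|)(1-x|y|)\ge0.
\]
The law $\nu_y$ has mean $0$ and second moment $py^2+(1-p)x^2=1$.

Give $(Y,Z)$ the measure $\frac{\phi(y)}{p(y)}\,dy\,\nu_y(dz)$. Its $Z$-marginal is symmetric and has density $\phi$ on $(-1,1)$. The map $y\mapsto x$ is a bijection from $(0,1)$ to $(1,\infty)$, and differentiating its defining equation gives
\[
\frac{1-p}{p}\phi(y)\,dy=\frac{1-y^2}{x^2-1}\phi(y)\,dy=\phi(x)\,|dx|.
\]
So the $Z$-marginal has density $\phi$ outside $(-1,1)$ too. We have obtained a channel that hides two moments and has rate $\Prob(|\xi|>1)<0.32$.

\paragraph{Lower bounds on $s_2$ and $s_{10}$.}
We use the classical Christoffel bound on the size of an atom. Let $Q_t(y,z)=\sum_{j=0}^th_j(y)h_j(z)$. If a channel hides $2t$ moments, then $\E[Q_t(Y,Z)^2\mid Y]=Q_t(Y,Y)$. Hence
\[
1=\E\frac{Q_t(Y,Z)^2}{Q_t(Y,Y)}\ge\E[Q_t(Z,Z);Y=Z].
\]
Suppose that $Q_t(z,z)$ increases with $|z|$ and that $\E[Q_t(\xi,\xi);|\xi|\le x]>1$. Then $\Prob(Y=Z)<\Prob(|\xi|\le x)$, and so $s_{2t}\ge\Prob(|\xi|>x)$. We apply this twice, using $\E[\xi^2;|\xi|\le x]=\Prob(|\xi|\le x)-2x\phi(x)$.

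For $t=1$ we have $Q_1(z,z)=1+z^2$. At $x=9/8$, $\Prob(|\xi|\le x)=0.7394\ldots$ and $\E[\xi^2;|\xi|\le x]>0.262$. The sum exceeds $1$, so $s_2>0.26$.

For $t=5$ and $w=z^2$,
\[
120\,Q_5(z,z)=w^5-15w^4+90w^3-150w^2+225w+225.
\]
The derivative in $w$ is $5[(w^2-6w+5)^2+8w^2+20]>0$, and the polynomial is at least $225+158w$ for $0\le w\le4/9$. At $x=2/3$, $\Prob(|\xi|\le x)=0.4950\ldots$ and $\E[\xi^2;|\xi|\le x]>0.069$. Since $225\cdot0.495+158\cdot0.069>120$, we get $s_{10}>0.504$.\qed

\section{Proof of Proposition~\ref{prop:conc}}\label{app:conc}

For $j\ge1$, let $F_j$ be the supremum of the left-hand side over all $H$ with $\|H\|_F=1$ and $\|H\|_*\le2^j$. By Lemmas~\ref{lem:contr} and~\ref{lem:gauss},
\[
\E F_j\le4\cdot2^j\,\E\Big\|\frac1m\sum_i\varepsilon_iA_i\Big\|\le8\cdot2^j\sqrt{n/m}.
\]
As a function of $(A_1,\ldots,A_m)$, $F_j$ is $m^{-1/2}$-Lipschitz. Thus $F_j\le\tau+9\cdot2^j\sqrt{n/m}$ except with probability $\exp(-m\tau^2/2-4^jn/2)$. These probabilities sum to less than $e^{-m\tau^2/2}$. Every $H$ with $\|H\|_F=1$ has $2^{j-1}\le\|H\|_*\le2^j$ for some $j\ge1$, and for this $j$ we have $9\cdot2^j\sqrt{n/m}\le\lambda\|H\|_*$.\qed

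\section{Proof of Proposition~\ref{prop:visible}}\label{app:visible}

Suppose that there are counterexamples $(Z_L,Y_L,c_L)$ for arbitrarily large $L$, and pass to a subsequence along which $c_L$ converges. Let $f$ be continuous with compact support. Its piecewise linear interpolant $g_L=\sum_{|l|\le L^2}f(l/L)f_l$ converges to $f$ uniformly. For $1\le j\le k$ the moments $\E|h_j(Z_L)|$ are bounded, so
\[
|\E[f(Y_L)h_j(Z_L)]|\le\|f-g_L\|_\infty\,\E|h_j(Z_L)|+(2L^2+1)L^{-3}\|f\|_\infty\to0.
\]
Lemma~\ref{lem:limit} now gives $s_k\le s$, a contradiction.\qed

\section{Proof of Proposition~\ref{prop:uniform}}\label{app:uniform}

\paragraph{Part (i).}
Let $F(u)$ be the distance in question, and let $F^*$ be its supremum over the unit sphere. Fix $\eta=1/(2L(2+\sqrt k))$. Since $k\ge2$, $F(u)$ is an $m^{-1/k}$-Lipschitz function of the standard Gaussian vector $(\ip{a_i}{u})_i$. Its mean depends only on $m$ and $k$, and tends to $0$ as $m\to\infty$ by the law of large numbers in $\cW_k$.

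Take an $\eta$-net of the sphere with at most $(3/\eta)^d$ points. For $m\ge Cd^{k/2}$, Lemma~\ref{lem:gauss} gives $F\le2\eta$ on the net except with probability $(3/\eta)^d\exp(-\eta^2m^{2/k}/2)\le1/m$. For unit vectors $u,u'$,
\[
|F(u)-F(u')|\le\Big(\frac1m\sum_i|\ip{a_i}{u-u'}|^k\Big)^{1/k}\le\|u-u'\|(\sqrt k+F^*).
\]
Hence $F^*\le2\eta+\eta(\sqrt k+F^*)$, which gives $F^*\le1/L$.

\paragraph{Part (ii): reduction to independent factors.}
Fix $j\le k$, and let $p=2+2\log m$. Write $\|T\|_\cK=\sup_{P\in\cK_j}\ip{T}{P}$ and
\[
\Gamma=\sup_{P\in\cK_j}\Big|\frac1m\sum_i|\ip{\cH_j(a_i)}{P}|-\E|\ip{\cH_j(a_1)}{P}|\Big|.
\]
Orthonormality of the Hermite polynomials gives $\E\ip{\cH_j(a_1)}{P}^2\le\|P\|_F^2$. Markov's inequality gives $\Prob(\Gamma>e\|\Gamma\|_{L^p})\le1/m$. It therefore suffices to show that $\|\Gamma\|_{L^p}\le\epsilon/(4e)$.

Write $a_i=j^{-1/2}(g_{i1}+\cdots+g_{ij})$ with independent standard Gaussian vectors $g_{it}$. Then
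\[
\cH_j(a_i)=\frac{j^{j/2}}{\sqrt{j!}}\,\E[g_{i1}\otimes\cdots\otimes g_{ij}\mid a_i].
\]
Indeed, for every $v\in\R^d$ both sides have expectation $v^{\otimes j}/\sqrt{j!}$ against $\exp(\ip{v}{a_i}-\|v\|^2/2)$. Apply Lemma~\ref{lem:contr} and Jensen's inequality, and absorb the signs into $g_{i1}$. This gives
\begin{equation}\label{decouple}
\|\Gamma\|_{L^p}\le\frac{C_k}{m}\big\|\,\|S\|_\cK\big\|_{L^p},\qquad S=\sum_{i=1}^mg_{i1}\otimes\cdots\otimes g_{ij}.
\end{equation}

\paragraph{The cases $j=1,2$.}
For $j=1$, $\|S\|_\cK$ is the length of a $\mathcal N(0,mI_d)$ vector. For $j=2$ it is $\|G_1^TG_2\|$, where $G_1,G_2$ are independent $m\times d$ standard Gaussian matrices. Given $G_1$, this product has the law of $(G_1^TG_1)^{1/2}G$ with $G$ a $d\times d$ standard Gaussian matrix. In both cases Lemma~\ref{lem:gauss} gives $\|\Gamma\|_{L^p}\le C'\sqrt{(d+p)/m}$, which is small enough when $m\ge Cd$.

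\paragraph{Even $j\ge4$.}
From now on $\lesssim$ hides factors $C_kp^{C_k}$. Recall that $N=d^{\lfloor j/2\rfloor}$ and $m\ge d^{j/2}$. All matrices below have dimensions at most $d^j\le e^p$. Also $\|g_{it}\|_{L^p}\le\sqrt{pd}$, and a maximum over at most $m$ terms increases an $L^p$ bound by a factor of at most $e$.

We have $S=\sum_ix_iz_i^T$, where $x_i,z_i\in\R^N$ are independent tensor products of $j/2$ Gaussian vectors and so have identity covariance. Lemma~\ref{lem:ros} with $\nu=mN$ gives
\begin{equation}\label{even}
\|S\|_{L^p}\lesssim\sqrt{mN}+N\lesssim\sqrt{mN}.
\end{equation}
Here $\|S\|_\cK=\|S\|$ and $N=d^{j/2}$.

\paragraph{Odd $j\ge3$.}
The $d$ rows of $S$ are the vectorizations of the $N\times N$ matrices $S_l=\sum_i\gamma_{il}x_iz_i^T$. Here $x_i,z_i$ are tensor products of $(j-1)/2$ Gaussian vectors, and the $\gamma_{il}$ are standard Gaussian scalars, all independent.

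If $(P,\Sigma,W)$ satisfies \eqref{Kodd}, regard the block matrix as the covariance of a centered random vector $(f,w)$. For fixed $S$, the Cauchy--Schwarz inequality for $\E_{f,w}[f^TSw]$ gives
\[
\ip{S}{P}^2\le\Tr(\Sigma)\Tr(SWS^T)\le\Big\langle\sum_{l=1}^dS_l\otimes S_l,\,W^\sharp\Big\rangle.
\]
Let $\E'$ denote expectation over the $\gamma_{il}$ only, and let $v_i=x_i\otimes z_i$. Then $\ip{\E'[S_l\otimes S_l]}{W^\sharp}=\sum_iv_i^TWv_i$. Since $W\succeq0$, $\Tr W\le1$ and $\|W^\sharp\|_*\le1$,
\begin{equation}\label{odd}
\|S\|_\cK^2\le d\,\Big\|\sum_iv_iv_i^T\Big\|+\Big\|\sum_{l=1}^d\big(S_l\otimes S_l-\E'[S_l\otimes S_l]\big)\Big\|.
\end{equation}

For the first term, apply Lemma~\ref{lem:ros} to $v_iv_i^T-I$, for which $\nu\le m(d+2)^{j-1}\lesssim mN^2$. This gives $\|\sum_iv_iv_i^T\|_{L^p}\lesssim m+N^2$.

In the second term the summands are independent and centered given the $x_i$ and $z_i$, with $\nu\le4d\,\E'\|S_1\|^4$. Apply Lemma~\ref{lem:ros} conditionally and then average. The $L^p$ norm of this term is $\lesssim\sqrt d\,\|S_1\|_{L^{2p}}^2\lesssim\sqrt d\,mN$, where $S_1$ is bounded as in \eqref{even}.

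Thus the right-hand side of \eqref{odd} has $L^p$ norm $\lesssim dm+d^j+md^{j/2}\lesssim md^{j/2}$.

\medskip
For every $3\le j\le k$, \eqref{decouple} now gives $\|\Gamma\|_{L^p}\le C_kp^{C_k}(d^{k/2}/m)^{1/2}$, which is at most $\epsilon/(4e)$ under \eqref{mtwo}. A union bound over part (i) and the $k$ values of $j$ completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{LCZL} Y.~Li, Y.~Chi, H.~Zhang, and Y.~Liang, ``Nonconvex low-rank matrix recovery with arbitrary outliers via median-truncated gradient descent,'' arXiv:1709.08114, 2017.

\bibitem{CP} E.~J. Cand\`es and Y.~Plan, ``Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements,'' \emph{IEEE Trans. Inf. Theory}, 2011.

\bibitem{SZ} D.~St\"oger and Y.~Zhu, ``Non-convex matrix sensing: Breaking the quadratic rank barrier in the sample complexity,'' in \emph{COLT}, 2025.

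\bibitem{LH} Z.~Li and M.~Huang, ``Scaled gradient descent for ill-conditioned low-rank matrix recovery with optimal sampling complexity,'' arXiv:2604.00060, 2026.

\bibitem{SW} T.~Schramm and A.~S. Wein, ``Computational barriers to estimation from low-degree polynomials,'' \emph{Ann. Statist.}, 2022.

\bibitem{LZSV} X.~Li, Z.~Zhu, A.~M.-C. So, and R.~Vidal, ``Nonconvex robust low-rank matrix recovery,'' \emph{SIAM J. Optim.}, 2020.

\bibitem{CCDDDD} V.~Charisopoulos, Y.~Chen, D.~Davis, M.~D\'iaz, L.~Ding, and D.~Drusvyatskiy, ``Low-rank matrix recovery with composite optimization: Good conditioning and rapid convergence,'' \emph{Found. Comput. Math.}, 2021.

\bibitem{TMC} T.~Tong, C.~Ma, and Y.~Chi, ``Low-rank matrix recovery with scaled subgradient methods: Fast and robust convergence without the condition number,'' \emph{IEEE Trans. Signal Process.}, 2021.

\bibitem{DJCQZ} L.~Ding, L.~Jiang, Y.~Chen, Q.~Qu, and Z.~Zhu, ``Rank overspecified robust matrix recovery: Subgradient method and exact recovery,'' arXiv:2109.11154, 2021.

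\bibitem{MF} J.~Ma and S.~Fattahi, ``Global convergence of sub-gradient method for robust matrix recovery: Small initialization, noisy measurements, and over-parameterization,'' \emph{J. Mach. Learn. Res.}, 2023.

\bibitem{DMT} C.~Dwork, F.~McSherry, and K.~Talwar, ``The price of privacy and the limits of LP decoding,'' in \emph{STOC}, 2007.

\bibitem{KP} S.~Karmalkar and E.~Price, ``Compressed sensing with adversarial sparse noise via L1 regression,'' in \emph{SOSA}, 2019.

\bibitem{XLL} H.~Xu, S.~Li, and J.~Lin, ``Low rank matrix recovery with adversarial sparse noise,'' \emph{Inverse Problems}, 2022.

\bibitem{XLL2} H.~Xu, S.~Li, and J.~Lin, ``Convergence of projected subgradient method with sparse or low-rank constraints,'' \emph{Adv. Comput. Math.}, 2024.

\bibitem{YHL} Y.~Yang, Y.~He, and S.~Li, ``Convergence of spectral descent for non-smooth optimization,'' arXiv:2605.26977, 2026.

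\bibitem{KKK} S.~Karmalkar, A.~Klivans, and P.~Kothari, ``List-decodable linear regression,'' in \emph{NeurIPS}, 2019.

\bibitem{RY} P.~Raghavendra and M.~Yau, ``List decodable learning via sum of squares,'' in \emph{SODA}, 2020.

\bibitem{DGKPX} I.~Diakonikolas, C.~Gao, D.~M. Kane, A.~Pensia, and D.~Xie, ``Robust regression with adaptive contamination in response: Optimal rates and computational barriers,'' arXiv:2604.04228, 2026.

\bibitem{LLS} S.~Li, D.~Liu, and Y.~Shen, ``Adaptive iterative hard thresholding for least absolute deviation problems with sparsity constraints,'' \emph{J. Fourier Anal. Appl.}, 2023.

\bibitem{LB} H.~Liu and R.~F. Barber, ``Between hard and soft thresholding: Optimal iterative thresholding algorithms,'' \emph{Inf. Inference}, 2020.

\bibitem{DKS} I.~Diakonikolas, D.~M. Kane, and A.~Stewart, ``Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures,'' in \emph{FOCS}, 2017.

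\bibitem{DPLB} A.~Damian, L.~Pillaud-Vivien, J.~D. Lee, and J.~Bruna, ``Computational-statistical gaps in Gaussian single-index models,'' arXiv:2403.05529, 2024.

\bibitem{DIKZ} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, and N.~Zarifis, ``Robust learning of multi-index models via iterative subspace approximation,'' arXiv:2502.09525, 2025.

\bibitem{DIKR} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, and L.~Ren, ``Algorithms and SQ lower bounds for robustly learning real-valued multi-index models,'' arXiv:2505.21475, 2025.

\bibitem{BM} B.~Barak and A.~Moitra, ``Noisy tensor completion via the sum-of-squares hierarchy,'' in \emph{COLT}, 2016.

\bibitem{HSS} S.~B. Hopkins, J.~Shi, and D.~Steurer, ``Tensor principal component analysis via sum-of-squares proofs,'' in \emph{COLT}, 2015.

\bibitem{CGGV} A.~Carpentier, S.~M. Giancola, C.~Giraud, and N.~Verzelen, ``Low-degree lower bounds via almost orthonormal bases,'' arXiv:2509.09353, 2025.

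\bibitem{Ver} R.~Vershynin, ``Introduction to the non-asymptotic analysis of random matrices,'' in \emph{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{CGT} R.~Y. Chen, A.~Gittens, and J.~A. Tropp, ``The masked sample covariance estimator: An analysis using matrix concentration inequalities,'' \emph{Inf. Inference}, 2012.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
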